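\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{conj}{Conjecture}

\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title[Families of gradient flows on convex solids]{Realizing families of gradient flows on the sphere by convex solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibria of a homogeneous convex body are the critical points of its distance function from the center of mass. The separatrices of the gradient of this function form a graph, which defines the tertiary class of the body. Domokos, Holmes and L\'angi proved that every codimension 1 transition between non-isomorphic graphs occurs in a family of convex bodies, and conjectured the same for the remaining transitions. We prove this conjecture as a special case of a general statement. Every smooth compact family of gradient flows on the 2-sphere, with any number of parameters and with critical sets of measure zero, is realized up to smooth orbital equivalence by a smooth family of strictly convex bodies. Their other conjecture, that tertiary classes are connected, is false as stated, because some graphs differ from their mirror images. We show that this is the only obstruction among bodies whose normals make an angle of at most $24^\circ$ with the radius.
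\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

A pebble changes shape as it wears \cite{Firey,Bloore}, and one way to follow the change is to record the positions in which it can be balanced on a table. For a homogeneous convex body $K$, these positions are the critical points of the function $r_K:\S^2\to\R$ that gives the distance from the center of mass to the boundary in each direction. Generically there are $S$ minima, $U$ maxima and $S+U-2$ saddles, and $\{S,U\}$ is called the \emph{primary class} of $K$. The separatrices of $\nabla r_K$ join these points into a graph on the sphere. Its type as an abstract graph is the \emph{secondary class} of $K$, and its type as an embedded graph is the \emph{tertiary class}.

Two conditions distinguish $r_K$ from an arbitrary function: the body is convex, and the distances are measured from its center of mass. In the plane they force at least four equilibria. In space, V\'arkonyi and Domokos \cite{VD} constructed the g\"omb\"oc, a body in class $\{1,1\}$, and deduced that no primary class is empty. Domokos, L\'angi and Szab\'o \cite{DLSz} proved the same for tertiary classes. Domokos, Holmes and L\'angi \cite{DHL} then asked which transitions between classes can occur as a body is deformed. They realized a saddle-saddle bifurcation by small truncations of a body with a simpler `ancestor' graph. Such an ancestor need not exist if the graphs on the two sides of the bifurcation are abstractly isomorphic, and truncations cannot be chained to follow an arbitrary sequence of transitions.

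Later work has dealt with polyhedra \cite{Langi} and with symmetry groups \cite{DLV}, among other topics; see the survey \cite{LV}. As far as we know, the two conjectures posed in \cite{DHL} have remained open. Here we treat them by a global construction that uses no truncations.

\subsection{Definitions and main results}

Smooth means $C^\infty$. A \emph{body} is a convex body in $\R^3$ with smooth boundary, translated so that its center of mass is the origin $o$. We write $\bar g$ for the standard metric on $\S^2$, $\nabla$ for the corresponding gradient, and $du$ for area measure normalized to total mass $1$. Families are parametrized by a compact manifold $\Lambda$, possibly with boundary. A \emph{smooth family} is jointly smooth in the parameter and the other variables; for bodies this refers to $r_K$.

\begin{defn}
A \emph{system} is a pair $(f,g)$ consisting of a smooth function and a Riemannian metric on $\S^2$. Its \emph{field} is $\nabla_g f$. The system of a body $K$ is $(r_K,\bar g)$. A system is \emph{generic} if $f$ is a Morse function and no orbit joins two saddles. Its \emph{topology graph} then consists of the critical points, colored by type, and the separatrices.
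\end{defn}

\begin{defn}
Two generic systems are in the same \emph{tertiary class} if a homeomorphism of $\S^2$ carries one colored graph onto the other. They are in the same \emph{oriented class} if this homeomorphism can be chosen to preserve orientation.
\end{defn}

The \emph{metagraph} $\mathcal G$ of \cite{DHL} has the tertiary classes as vertices. An edge is a one-parameter family $\mathbf v(\lambda)$ of gradient fields that joins two distinct vertices and is generic except for one saddle-node or saddle-saddle bifurcation. It is called \emph{primary}, \emph{secondary} or \emph{tertiary} according to the coarsest classification that distinguishes its ends. A family $\mathbf v(\lambda)$ is \emph{physical} if there is a family of convex bodies $K(\lambda)$ with $\nabla r_{K(\lambda)}$ topologically equivalent to $\mathbf v(\lambda)$ for every $\lambda$. The known results are the following.

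\begin{thm}[\cite{DLSz}]\label{thm:DLSz}
Every $2$-colored quadrangulation of $\S^2$ is the quasi-dual graph (see Section~\ref{sec:comb}) of a generic body. In particular, every tertiary class contains a body.
\end{thm}

\begin{thm}[\cite{DHL}]\label{thm:DHL}
Every primary or secondary edge of $\mathcal G$ is physical.
\end{thm}

It is also shown in \cite{DHL} that a generic one-parameter family is realized by convex bodies, not necessarily smooth, if its only bifurcations are saddle-nodes which all create, or all destroy, equilibria. That paper ends with two conjectures. The first was proposed as a way to reach all generic one-parameter families.

\begin{conj}[\cite{DHL}]\label{conj:conn}
Any two bodies in the same tertiary class can be joined by a family of bodies in that class.
\end{conj}

\begin{conj}[\cite{DHL}]\label{conj:edge}
Every tertiary edge of $\mathcal G$ is physical.
\end{conj}

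We use a relation much finer than topological equivalence.

\begin{defn}
Two smooth families of systems $(f_\lambda,g_\lambda)$ and $(\tilde f_\lambda,\tilde g_\lambda)$ are \emph{equivalent} if
\begin{equation}\label{eq:equiv}
\tilde f_\lambda\circ\chi_\lambda=\psi_\lambda\circ f_\lambda,\qquad
\nabla_{\tilde g_\lambda}\tilde f_\lambda=(\chi_\lambda)_*\bigl(\kappa_\lambda\nabla_{g_\lambda}f_\lambda\bigr)
\end{equation}
for smooth families of orientation-preserving diffeomorphisms $\chi_\lambda$ of $\S^2$, positive functions $\kappa_\lambda$ on $\S^2$, and functions $\psi_\lambda$ with $\psi_\lambda'>0$ on the range of $f_\lambda$.
\end{defn}

Thus $\chi_\lambda$ maps oriented orbits to oriented orbits and level sets to level sets. Our main result is

\begin{thm}\label{thm:main}
Let $(f_\lambda,g_\lambda)$, $\lambda\in\Lambda$, be a smooth family of systems such that the critical set of each $f_\lambda$ has measure zero. Then it is equivalent to the family $(r_{K(\lambda)},\bar g)$ for a smooth family of bodies $K(\lambda)$ with positive curvature. For any $k$, the bodies can be chosen arbitrarily $C^k$-close to the unit ball, uniformly in $\lambda$.
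\end{thm}

No genericity is assumed, so bifurcations of any codimension are allowed. Fields with finitely many zeros satisfy the hypothesis, and we obtain

\begin{cor}\label{cor:edges}
Conjecture~\ref{conj:edge} holds, so all edges of $\mathcal G$ are physical. Moreover, every generic one-parameter family of gradient fields on $\S^2$ is realized by a smooth family of strictly convex bodies, whatever its sequence of bifurcations.
\end{cor}

The intended consequence of Conjecture~\ref{conj:conn} is therefore true. The conjecture itself needs a correction.

\begin{thm}\label{thm:chiral}
There is a body $K$ in primary class $\{4,2\}$ that cannot be joined to its mirror image $-K$ by a Hausdorff-continuous family of bodies in their common tertiary class. Hence Conjecture~\ref{conj:conn} is false.
\end{thm}

The natural correction is to use oriented classes. We prove the corrected statement under a bound on the slope of the surface.

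\begin{defn}
A body $K$ is \emph{rounded} if $|\nabla r_K|\le r_K/\sqrt5$ everywhere.
\end{defn}

Equivalently, the angle between the outer normal and the radius is at most $\arctan(1/\sqrt5)$, which is slightly more than $24^\circ$. The cosine of this angle is always at least $\min r_K/\max r_K$, so every body with $\max r_K\le\sqrt{6/5}\,\min r_K$ is rounded. For an oriented class $A$, let $\mathcal R_A$ be the space of rounded bodies in $A$, and let $\mathcal F_A$ be the space of all smooth functions $f$ with $(f,\bar g)$ in $A$. Both carry the $C^\infty$ topology.

\begin{thm}\label{thm:conn}
Let $A$ be an oriented class.
\begin{enumerate}
\item[(i)] The space $\mathcal R_A$ is path connected, and the map $\mathcal R_A\to\mathcal F_A$, $K\mapsto r_K^4$, is a weak homotopy equivalence.
\item[(ii)] Every body in $A$ whose symmetry group fixes no point except $o$ can be joined to $\mathcal R_A$ through bodies in $A$.
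\item[(iii)] Any two bodies in $A$ can be joined through homogeneous star-shaped solids with center of mass $o$ and radial functions in $\mathcal F_A$.
\end{enumerate}
\end{thm}

For example, the rounded g\"omb\"ocs form a connected set. We do not prove the corrected conjecture for all convex bodies; see Section~\ref{sec:summary}.

\subsection{Sketch of proof}

For a continuous function $F$ on $\S^2$, put
\[
m(F)=\int_{\S^2}F(u)\,u\,du\in\R^3 .
\]
If $m(F)=0$ and $\eps>0$ is small, then $(1+\eps F)^{1/4}$ is the radial function of a body. So the problem is to make the moment $m$ vanish without changing the flow.

For a single function, Gluck \cite{Gluck} showed that the moment can be made to vanish by composing with a diffeomorphism. Recently Wang, Xiong and Yang \cite{WXY} did this for a height function by an explicit twist, and passed to a convex body in the way just described. For our purpose there are two difficulties. Composing with a diffeomorphism changes the gradient flow, and a solution found for each parameter separately need not depend continuously on the parameter.

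Section~\ref{sec:comb} contains two lemmas on topology graphs and the proof of Theorem~\ref{thm:chiral}. In Section~\ref{sec:dyn} we remove the first difficulty: a further diffeomorphism, uniformly close to the identity, restores the flow exactly. It is built from a corrugation in the manner of Nash and Kuiper \cite{Kuiper,Gromov} and from the uniformization theorem. In Section~\ref{sec:geom} we remove the second. We rearrange the values of the functions so that the moment can be cancelled by an increasing change of scale $F\mapsto P\circ F$. This leaves the orbits alone, and the suitable $P$ form a convex set, so they can be chosen smoothly in the parameter.

\section{Combinatorial part}\label{sec:comb}

Consider a generic system with at least one saddle. Its topology graph divides $\S^2$ into quadrangular \emph{cells}, whose corners are a minimum, a saddle, a maximum and a saddle, in this order \cite{EHZ}. Choose one orbit in each cell. These orbits form the \emph{quasi-dual graph}, a quadrangulation with vertices at the extrema and with one saddle in each face. The topology graph is recovered by joining each saddle to the four corners of its face.

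The first lemma follows the stability argument of \cite{DLSz}, with a count of the zeros in place of a condition on second derivatives.

\begin{lem}\label{lem:stable}
Let $\mathbf v$ be the field of a generic system. If the field $\mathbf v'$ of another generic system has the same number of zeros and is sufficiently $C^0$-close to $\mathbf v$, then the two systems are in the same oriented class.
\end{lem}

\begin{proof}
If there is no saddle, both graphs consist of two points. Otherwise let $Q$ be a quasi-dual graph of $\mathbf v$. Surround the zeros of $\mathbf v$ by small disjoint discs, those around saddles missing $Q$ and those around extrema bounded by level curves. Since the indices are nonzero, $\mathbf v'$ has a zero in each disc. Hence it has exactly one in each, and no others. The index, together with transversality to the level curves, shows that the type of each zero is unchanged.

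Outside the discs, each edge of $Q$ is a compact orbit segment. It is uniformly close to an orbit segment of $\mathbf v'$ joining the same two circles, and the latter continues inside the discs to the extrema of $\mathbf v'$. We get a graph $Q'$ made of orbits of $\mathbf v'$, with the same cyclic orders at the vertices as $Q$, and with one saddle in each face.

Each face is invariant, so the separatrices of its saddle end at its corners. If the two ascending separatrices ended at the same corner, they would enclose a descending separatrix but no minimum, which is impossible. The same applies with the roles exchanged. Thus each saddle is joined to all four corners of its face, and the lemma follows.
\end{proof}

Generic systems form an open set in the $C^\infty$ topology, on which the number of zeros is locally constant. By Lemma~\ref{lem:stable}, each oriented class is open.

\begin{proof}[Proof of Theorem~\ref{thm:chiral}]
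The minima and the descending separatrices of a generic system form a connected plane multigraph $M$, with one edge for each saddle and one face for each maximum. By Theorem~\ref{thm:DLSz} and the usual correspondence between plane maps and quadrangulations, every connected plane multigraph arises from a body.

Choose $K$ so that $M$ consists of a vertex $p$, a loop at $p$, and two paths of lengths $1$ and $2$ attached at $p$ on the same side of the loop. There are four vertices and two faces. A homeomorphism of $\S^2$ preserving $M$ fixes $p$ and maps each of the two paths to itself. The paths are neighbors in the cyclic order of the four half-edges at $p$, so this order is preserved, and with it the orientation. Hence $K$ and $-K$ are in the same tertiary class but in different oriented classes.

If bodies converge to a body in the Hausdorff metric, then their centers of mass converge, and so do their gauge functions. The gauges are convex and differentiable away from $o$, so the radial functions converge in $C^1$ \cite[Theorem~25.7]{Rock}. By Lemma~\ref{lem:stable}, the oriented class is constant along a Hausdorff-continuous family in one tertiary class.
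\end{proof}

The next lemma is a gradient version of the theorem of Gutierrez and de Melo \cite{GdM} on components of Morse--Smale fields. We give a proof, since we need to carry the function and the metric along.

\begin{lem}\label{lem:systems}
Two generic systems in the same oriented class can be joined by a continuous path of generic systems.
\end{lem}

\begin{proof}
Call a Morse function \emph{self-indexing} if it equals $0$, $1$, $2$ at the minima, saddles and maxima, respectively. Let $(f,g)$ be generic, with field $\mathbf v$. By Smale \cite[Theorem~B]{Smale61}, there is a self-indexing function $\hat f$ such that $d\hat f(\mathbf v)>0$ wherever $\mathbf v\ne0$ and $\hat f-f$ is constant near each zero of $\mathbf v$. Put $f_t=(1-t)f+t\hat f$. At regular points define a metric $g_t$ by
\[
g_t(\mathbf v,\cdot)=df_t,\qquad g_t=g\ \text{ on }\ker df_t .
\]
Near the zeros $g_t=g$, so $(f_t,g_t)$ is a path of systems, all with field $\mathbf v$.

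We may therefore assume that the two given functions $f$ and $f'$ are self-indexing. Such a function is generic for every metric, because its saddles lie on one level. Metrics form a convex set, and the group of orientation-preserving diffeomorphisms of $\S^2$ is path connected \cite{Smale59}. So it suffices to find such a diffeomorphism $\phi$ with $f'\circ\phi=f$.

Suppose there are saddles. The level set $f^{-1}(1)$ is a $4$-valent graph. Each cell contains exactly one of its edges, which joins the two saddle corners of the cell. The homeomorphism between the topology graphs therefore induces an isomorphism from $f^{-1}(1)$ to $(f')^{-1}(1)$. It respects the cyclic order at each vertex and the sectors in which the functions exceed $1$. Near corresponding saddles choose positively oriented coordinates in which the functions equal $1+xy$ and the positive $x$-axes correspond. Let $\phi$ be the identity in these coordinates. Along each edge the function is one of two coordinates on a strip, so $\phi$ extends to a level-preserving diffeomorphism from $\{|f-1|\le\eps\}$ to $\{|f'-1|\le\eps\}$. If there is no saddle, these two sets are annuli, and we take any diffeomorphism between them that preserves levels and orientation.

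The rest of the sphere consists of discs, on each of which the function is $x^2+y^2$ or $2-x^2-y^2$ in suitable positively oriented coordinates. Near the boundary of such a disc, $\phi$ is a family of orientation-preserving diffeomorphisms of concentric circles. We extend it by deforming these to the identity as the radius decreases.
\end{proof}

\section{Dynamical part}\label{sec:dyn}

The \emph{dilatation} of a metric at a point is the ratio of its larger to its smaller eigenvalue with respect to $\bar g$. We fix three points of $\S^2$ and use the following standard facts about the Beltrami equation \cite{AB,ES}, \cite[Chapter~5]{AIM}.

\begin{enumerate}
\item[(U1)] For every smooth metric $g$, there is a unique orientation-preserving conformal diffeomorphism $w_g:(\S^2,g)\to(\S^2,\bar g)$ fixing the three points.
\item[(U2)] The map $g\mapsto w_g$ is continuous in the $C^\infty$ topologies and takes smooth families to smooth families.
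\item[(U3)] If the dilatations of $g_j$ are uniformly bounded and tend to $1$ in measure, then $w_{g_j}\to\id$ uniformly.
\end{enumerate}

The smoothness in (U2) is the implicit function theorem in H\"older spaces: the linearized operator is $\bar\partial$ on vector fields vanishing at three points, which is invertible.

Since $w_g$ is conformal, $(f,g)$ is equivalent to $(f\circ w_g^{-1},\bar g)$. But $w_g$ may move points a long way, and then we lose control of the moment. We show that the same can be achieved by a diffeomorphism that hardly moves them.

\begin{prop}\label{prop:straight}
Let $(f_\lambda,g_\lambda)$ be as in Theorem~\ref{thm:main}, and let $\eps>0$. There are smooth families of orientation-preserving diffeomorphisms $\chi_\lambda$ and positive functions $\kappa_\lambda$ such that
\[
\nabla(f_\lambda\circ\chi_\lambda^{-1})=(\chi_\lambda)_*(\kappa_\lambda\nabla_{g_\lambda}f_\lambda),
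\qquad \sup_u|\chi_\lambda(u)-u|<\eps,
\]
and $\chi_\lambda=\id$ whenever $g_\lambda=\bar g$.
\end{prop}

\begin{proof}
We mostly omit the index $\lambda$. The construction depends on a small number $\delta>0$. The letter $C$ denotes constants that depend only on the given family, and not on $\lambda$ or $\delta$. We work in a stereographic coordinate $z\in\R^2$, in which $\bar g$ is conformal to the Euclidean product $\langle\cdot,\cdot\rangle$. Fix a smooth function $\beta:\R\to[0,1]$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$.

\smallskip
\emph{Step 1: two shears that make orbits and level curves perpendicular.}
At a regular point of $f$, let $b$ be the Euclidean unit vector in the direction of $\mathbf v=\nabla_gf$. Let $a$ be a Euclidean unit vector tangent to the level curve, with its sign chosen so that $c=\langle a,b\rangle\ge0$. These vectors are $g$-orthogonal, so by compactness $c\le1-1/C$. Where $c>0$, the orthonormal vectors
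\[
s=\frac{a+b}{|a+b|},\qquad d=\frac{a-b}{|a-b|}
\]
are smooth in $(\lambda,z)$. We have $a=s\cos\vartheta+d\sin\vartheta$ and $b=s\cos\vartheta-d\sin\vartheta$, where $\cos2\vartheta=c$. For the shear $A_t\xi=\xi+t\langle d,\xi\rangle s$ this gives
\[
\langle A_ta,A_tb\rangle=\cos^2\vartheta-t^2\sin^2\vartheta-\sin^2\vartheta=c-\tfrac12t^2(1-c).
\]
The right side does not depend on the sign of $t$. Put
\[
\omega=\beta(|\nabla f|/\delta),\qquad t=\omega\,\beta(c/\delta)\sqrt{2c/(1-c)} ,
\]
with $t=0$ at critical points. Then $t$ is smooth in $(\lambda,z)$, is bounded by $C$, and is supported where $s$ and $d$ are smooth. Wherever $|\nabla f|\ge\delta$,
\begin{equation}\label{eq:shear}
0\le\langle A_{\pm t}a,A_{\pm t}b\rangle=c\bigl(1-\beta(c/\delta)^2\bigr)\le\delta ,
\end{equation}
where $A_0$ is the identity.

\smallskip
\emph{Step 2: corrugation.}
Divide the square $[-1/\delta,1/\delta]^2$ into small squares $Q$ with centers $z_Q$. By uniform continuity we can take them so small that the following holds for all $\lambda$: if $z\in Q$ and $|\nabla f(z)|\ge2\delta$, then $|\nabla f(z_Q)|\ge\delta$, and the lines spanned by $a$ and $b$ at $z$ make angles less than $\delta$ with those at $z_Q$. Write $t_Q,s_Q,d_Q$ for the values at $(\lambda,z_Q)$.

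Choose smooth cutoff functions $0\le\zeta_Q\le1$, compactly supported in the interiors of the squares, and a smooth periodic function $T$ with $|T'|\le1$. For large $N$ define
\[
\tau(z)=z+\frac1N\sum_Q\zeta_Q(z)\,t_Q\,T\bigl(N\langle d_Q,z\rangle\bigr)\,s_Q ,
\]
where terms with $t_Q=0$ are zero. This is smooth in $(\lambda,z)$. On $Q$, as $N\to\infty$ with all other choices fixed,
\begin{equation}\label{eq:Dtau}
D\tau(z)\,\xi=\xi+\zeta_Q(z)\,t_Q\,T'\bigl(N\langle d_Q,z\rangle\bigr)\langle d_Q,\xi\rangle s_Q+O(|\xi|/N)
\end{equation}
uniformly in $\lambda$. The main term is a shear, with determinant $1$ and norm at most $C$. Hence, for large $N$, the map $\tau$ is a local diffeomorphism that equals the identity near infinity. It is therefore an orientation-preserving diffeomorphism of $\S^2$. Increasing $N$, we may assume that $\tau$ moves points by less than $\delta$ and that
\begin{equation}\label{eq:bilip}
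C^{-1}\bar g\le\tau^*\bar g\le C\bar g .
\end{equation}

Call a point $z$ \emph{good} if it lies in a square $Q$ and
\begin{enumerate}
\item[(a)] $|\nabla f(z)|\ge2\delta$;
\item[(b)] $\zeta_Q(z)=1$, and either $t_Q=0$ or $|T'(N\langle d_Q,z\rangle)|=1$.
\end{enumerate}
Take $\zeta_Q=1$ on most of $Q$, and take for $T$ a slightly smoothed triangle wave. We can then arrange that, for large $N$ and every $\lambda$, condition (b) fails on a subset of the squares of measure less than $\delta$.

The measure of the set where (a) fails tends to $0$ with $\delta$, uniformly in $\lambda$. Indeed, if $\lambda_j\to\lambda$ and $\delta_j\to0$, the corresponding sets eventually lie in any given neighborhood of the critical set of $f_\lambda$, which has measure zero. So the measure of the set $X$ of points that are not good tends to $0$ with $\delta$, uniformly in $\lambda$. By \eqref{eq:shear} and \eqref{eq:Dtau}, for large $N$,
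\begin{equation}\label{eq:almost}
|\langle D\tau\,a,D\tau\,b\rangle|\le C\delta\quad\text{at all good points.}
\end{equation}

\smallskip
\emph{Step 3: exact correction.}
On the set of regular points, let $g''$ be the metric obtained from $\tau^*\bar g$ by deleting the off-diagonal entries in the frame $(a,b)$. This does not depend on the sign of $a$, and it also makes sense at $z=\infty$. Put
\[
g'=\omega g''+(1-\omega)g .
\]
This is a smooth family of metrics on $\S^2$, equal to $g$ near the critical set. Both $g$ and $g''$ make $\mathbf v$ orthogonal to the level curves, and hence so does $g'$. Therefore
\[
\nabla_{g'}f=\frac{g(\mathbf v,\mathbf v)}{g'(\mathbf v,\mathbf v)}\,\mathbf v ,
\]
where the factor equals $1$ near the critical set, and so is smooth and positive everywhere.

By \eqref{eq:bilip} and the bound $c\le 1-1/C$, we have $C^{-1}\bar g\le g'\le C\bar g$. At good points $g'=g''$. Thus, by \eqref{eq:almost}, the metric $\hat g=\tau_*g'$ has dilatation at most $C$ everywhere and at most $1+C\delta$ outside $\tau(X)$. The measure of $\tau(X)$ is at most $C$ times that of $X$. By (U3), $w_{\hat g}\to\id$ as $\delta\to0$, uniformly on $\Lambda\times\S^2$.

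For small $\delta$, put $\chi=w_{\hat g}\circ\tau$. This is a smooth family by (U2), and it moves points by less than $\eps$. It is conformal from $g'$ to $\bar g$, so it carries $\nabla_{g'}f$ to a smooth positive multiple of $\nabla(f\circ\chi^{-1})$. Finally, if $g_\lambda=\bar g$, then $c=0$, $\tau=\id$, $g'=\bar g$ and $\chi=\id$.
\end{proof}

\section{Geometrical part}\label{sec:geom}

\subsection{Rearranging the values of a function}

The following lemma says that diffeomorphisms can imitate a random rearrangement. In that rearrangement the point $u$ keeps its value with probability $1-\sigma$, and otherwise receives the value at a point drawn from the density $p(u,\cdot)$.

\begin{lem}\label{lem:mix}
Let $p_\lambda(u,x)$ be a positive smooth function on $\Lambda\times\S^2\times\S^2$ with $\int p_\lambda(u,x)\,dx=1$. Let $\sigma:\Lambda\to[0,1]$ be smooth and vanish near a closed set $\Lambda_0$. For every $\eps>0$ there is a smooth family of orientation-preserving diffeomorphisms $\Phi_\lambda$, equal to the identity for $\lambda\in\Lambda_0$, such that
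\[
\Bigl|m(\varphi\circ\Phi_\lambda)-(1-\sigma(\lambda))\,m(\varphi)-\sigma(\lambda)\iint\varphi(x)\,p_\lambda(u,x)\,u\,dx\,du\Bigr|<\eps
\]
for all $\lambda$ and all $1$-Lipschitz functions $\varphi$ with $|\varphi|\le1$.
\end{lem}

\begin{proof}
It suffices to obtain an error $O(\eps)$, with a constant depending only on $p$. Choose finitely many disjoint closed discs $D_i$, with centers $u_i$ and diameters less than $\eps$, that cover all but measure $\eps$ of the sphere. Choose smooth functions $0\le\zeta_i<1$, compactly supported in the interiors of the $D_i$, whose integrals $z_i$ satisfy $\sum z_i>1-2\eps$. Partition $\S^2$ into finitely many measurable sets $E_j$ with nonempty interiors and diameters less than $\eps$, and put
\[
p_{ij}(\lambda)=\int_{E_j}p_\lambda(u_i,x)\,dx,\qquad\text{so that}\quad\sum_jp_{ij}=1 .
\]

First we bring a little of every $E_j$ into every $D_i$. Choose pairwise distinct points $a_{ij}\in\operatorname{int}D_i$ and $b_{ij}\in\operatorname{int}E_j$. Join $a_{ij}$ to $b_{ij}$ by pairwise disjoint smooth arcs. This is possible because finitely many disjoint arcs and points do not separate $\S^2$. Pushing along the arcs gives an isotopy $\Theta_t$, $t\in[0,1]$, supported in a set of measure less than $\eps$, with $\Theta_0=\id$ and $\Theta_1(a_{ij})=b_{ij}$. Let $\gamma_{ij}$ be a smooth probability density supported in $\operatorname{int}D_i\cap\Theta_1^{-1}(E_j)$.

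Next we enlarge these small pieces by Moser's method \cite{Moser}. The function
\[
\rho_\lambda=1+\sigma\sum_{i,j}p_{ij}(z_i\gamma_{ij}-\zeta_i)
=\Bigl(1-\sigma\sum_i\zeta_i\Bigr)+\sigma\sum_{i,j}z_ip_{ij}\gamma_{ij}
\]
is positive. Each $z_i\gamma_{ij}-\zeta_i$ has integral zero, so it equals $-\operatorname{div}Y_{ij}$ for a smooth field $Y_{ij}$ compactly supported in $\operatorname{int}D_i$. Put $Y_\lambda=\sigma\sum p_{ij}Y_{ij}$, and let $\Psi_\lambda$ be the time-one map of the time-dependent field $Y_\lambda/(1-t\operatorname{div}Y_\lambda)$. By the continuity equation, $\Psi_\lambda$ pushes $du$ forward to $\rho_\lambda\,du$. It preserves each $D_i$ and fixes all other points, so it moves points by less than $\eps$. It is the identity when $\sigma(\lambda)=0$.

Choose a smooth function $\theta:\Lambda\to[0,1]$ that equals $0$ on $\Lambda_0$ and $1$ on the support of $\sigma$. Put $\Phi_\lambda=\Theta_{\theta(\lambda)}\circ\Psi_\lambda$. Then
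\[
m(\varphi\circ\Phi_\lambda)=\int\varphi(\Theta_{\theta}y)\,\Psi_\lambda^{-1}(y)\,\rho_\lambda(y)\,dy
=\int\varphi(\Theta_{\theta}y)\,y\,\rho_\lambda(y)\,dy+O(\eps).
\]
The first part of $\rho_\lambda$, namely $1-\sigma\sum\zeta_i$, lies between $0$ and $1$ and is within $2\eps$ of $1-\sigma$ in $L^1$. Also $\Theta_\theta$ is the identity outside a set of measure $\eps$. So this part contributes $(1-\sigma)m(\varphi)+O(\eps)$. The second part is nonzero only if $\theta=1$, and it contributes
\[
\sigma\sum_{i,j}z_ip_{ij}\,\varphi(b_{ij})\,u_i+O(\eps)
=\sigma\iint\varphi(x)\,p_\lambda(u,x)\,u\,dx\,du+O(\eps).\qedhere
\]
\end{proof}

\subsection{Fixing the center of mass}

Let $\PP_n$ be the space of real polynomials of degree at most $n$. A function $f$ on $\S^2$ defines a linear map
\[
L_f(P)=m(P\circ f)
\]
from polynomials to $\R^3$. The case $\Lambda_0=\emptyset$ of the next proposition gives Theorem~\ref{thm:main}. The general case is needed for Theorem~\ref{thm:conn}.

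\begin{prop}\label{prop:balance}
Let $(f_\lambda,g_\lambda)$ be as in Theorem~\ref{thm:main}, let $\Lambda_0\subset\Lambda$ be closed, and let $n\ge1$. Suppose that
\[
g_\lambda=\bar g,\qquad m(f_\lambda)=0,\qquad L_{f_\lambda}(\PP_n)=\R^3\qquad\text{for }\lambda\in\Lambda_0 .
\]
Then $(f_\lambda,g_\lambda)$ is equivalent to a smooth family $(F_\lambda,\bar g)$ with $m(F_\lambda)=0$ for all $\lambda\in\Lambda$. For $\lambda\in\Lambda_0$, the maps $\chi_\lambda$ and $\psi_\lambda$ in \eqref{eq:equiv} are identities, so that $F_\lambda=f_\lambda$.
\end{prop}

\begin{proof}
Let $I$ be a compact interval containing all values of all $f_\lambda$. Call a linear map $\PP_l\to\R^3$ \emph{ample} if it is onto and its kernel contains a polynomial with positive derivative on $I$. The kernel of a surjective map varies continuously, so ampleness is an open condition. An extension of an ample map to a larger $\PP_l$ is ample.

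The set $V$ of those $\lambda$ for which $L_{f_\lambda}$ is ample on $\PP_n$ is open. It contains $\Lambda_0$, where we may use the polynomial $P(t)=t$. Choose a smooth $\sigma:\Lambda\to[0,1]$ that equals $0$ near $\Lambda_0$ and $1$ outside $V$.

Each $f_\lambda$ is nonconstant, so $\int P(f_\lambda)\tilde P(f_\lambda)\,du$ is an inner product on polynomials. Let $\eta_\lambda=(\eta_{\lambda,1},\eta_{\lambda,2},\eta_{\lambda,3})$ consist of its orthonormal polynomials of degrees $n+1$, $n+2$, $n+3$, with positive leading coefficients. They are smooth in $\lambda$ by the Gram--Schmidt formulas. For a small constant $\alpha>0$, the function
\[
p_\lambda(u,x)=1+3\alpha\,\bigl\langle\eta_\lambda(f_\lambda(x)),u\bigr\rangle
\]
is positive and has integral $1$ in $x$. Since $\int\langle\xi,u\rangle u\,du=\xi/3$, we have
\[
L'_\lambda(P):=\iint P(f_\lambda(x))\,p_\lambda(u,x)\,u\,dx\,du
=\alpha\int P(f_\lambda)\,\eta_\lambda(f_\lambda)\,dx .
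\]
Thus $L'_\lambda$ vanishes on $\PP_n$ and maps $\PP_{n+3}$ onto $\R^3$.

We claim that
\[
L_\lambda=(1-\sigma(\lambda))L_{f_\lambda}+\sigma(\lambda)L'_\lambda
\]
is ample on $\PP_{n+3}$ for every $\lambda$. If $\sigma(\lambda)<1$, then $\lambda\in V$, and the restriction of $L_\lambda$ to $\PP_n$ is a positive multiple of an ample map. If $\sigma(\lambda)=1$, then $L_\lambda=L'_\lambda$ is onto and annihilates $P(t)=t$. This proves the claim. By compactness, every family of maps uniformly close to $L_\lambda$ is also ample.

The functions $f_\lambda^j$, $0\le j\le n+3$, are uniformly bounded and uniformly Lipschitz. So Lemma~\ref{lem:mix} gives $\Phi_\lambda$ for which $L_{f_\lambda\circ\Phi_\lambda}$ is as close to $L_\lambda$ on $\PP_{n+3}$ as we wish. The family $(f_\lambda\circ\Phi_\lambda,\Phi_\lambda^*g_\lambda)$ is equivalent to the given one, and its critical sets have measure zero. Applying Proposition~\ref{prop:straight} to it, we get an equivalent family $(G_\lambda,\bar g)$ with $G_\lambda$ as close to $f_\lambda\circ\Phi_\lambda$ as we wish in the uniform norm. Hence we may assume that $L_{G_\lambda}$ is ample on $\PP_{n+3}$ for all $\lambda$. For $\lambda\in\Lambda_0$ both diffeomorphisms are the identity, and $G_\lambda=f_\lambda$.

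The kernels of the maps $L_{G_\lambda}$ form a smooth vector bundle over $\Lambda$. Given $\lambda_*$, choose $P$ in the kernel at $\lambda_*$ with $P'>0$ on $I$, taking $P(t)=t$ if $\lambda_*\in\Lambda_0$. Project $P$ to the nearby kernels, orthogonally for a fixed inner product. This gives a smooth local section with positive derivative on $I$. If $\lambda_*\notin\Lambda_0$, shrink its domain to miss $\Lambda_0$. A partition of unity now gives a smooth family $P_\lambda$ with
\[
P_\lambda'>0\ \text{ on }I,\qquad m(P_\lambda\circ G_\lambda)=0,\qquad P_\lambda(t)=t\ \text{ for }\lambda\in\Lambda_0 .
\]
Put $F_\lambda=P_\lambda\circ G_\lambda$. Its gradient is $P_\lambda'(G_\lambda)\nabla G_\lambda$, so this family has all the required properties.
\end{proof}

\subsection{From functions to convex bodies}

For a smooth $F>0$, let $K[F]$ be the star-shaped solid with radial function $F^{1/4}$. In polar coordinates,
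\[
\int_{K[F]}x\,dx=\pi\,m(F),
\]
so its center of mass is $o$ exactly when $m(F)=0$. The function $h=F^{-1/4}$ is the restriction to $\S^2$ of the gauge of $K[F]$. Hence $K[F]$ is convex if and only if $\nabla^2h+h\bar g\ge0$, and it has positive curvature if this form is positive definite.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F_\lambda$ from Proposition~\ref{prop:balance} with $\Lambda_0=\emptyset$, and put $K(\lambda)=K[1+\eps F_\lambda]$ with $\eps>0$. The center of mass is $o$. As $\eps\to0$, the radial functions tend to $1$ in every $C^k$ norm, uniformly in $\lambda$. So for small $\eps$ all the $K(\lambda)$ are convex with positive curvature. Since $r_{K(\lambda)}$ is a function of $F_\lambda$ with positive derivative, the families $(r_{K(\lambda)},\bar g)$ and $(F_\lambda,\bar g)$ are equivalent.
\end{proof}

To connect two given bodies, we first deform each of them towards a ball.

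\begin{lem}\label{lem:inflate}
If $K[F]$ is a rounded body, then so is $K[F+c]$ for every $c\ge0$.
\end{lem}

\begin{proof}
We have $m(F+c)=m(F)=0$. The quantity $|\nabla r|/r=|\nabla F|/(4F)$ does not increase when $c$ is added to $F$. It remains to check convexity. Put $h=F^{-1/4}$ and $y=ch^4$. Then $h_c=(F+c)^{-1/4}$ equals $h(1+y)^{-1/4}$. Its first and second derivatives with respect to $h$ are $(1+y)^{-5/4}$ and $-5(y/h)(1+y)^{-9/4}$. Therefore
\begin{equation}\label{eq:inflate}
(1+y)^{5/4}\bigl(\nabla^2h_c+h_c\bar g\bigr)
=\bigl(\nabla^2h+h\bar g\bigr)+yh\Bigl(\bar g-\frac5{1+y}\,\frac{dh\otimes dh}{h^2}\Bigr).
\end{equation}
The first term is nonnegative by convexity. The second is nonnegative because $|dh|/h=|\nabla r|/r\le1/\sqrt5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Identify a body $K$ with $r_K^4$, and put
\[
\mathcal Z_A=\{f\in\mathcal F_A:m(f)=0\},\qquad\text{so that}\quad\mathcal R_A\subset\mathcal Z_A\subset\mathcal F_A .
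\]
An inclusion $Y\subset X$ is a weak homotopy equivalence if, for all $k\ge0$, every map of pairs $(B^k,\partial B^k)\to(X,Y)$ is homotopic as a map of pairs to a map into $Y$. Here $B^k$ is the closed ball. We verify this for both inclusions.

\smallskip
\emph{The inclusion $\mathcal R_A\subset\mathcal Z_A$.}
For $0<t\le1$, the map $F\mapsto1-t+tF$ preserves $\mathcal Z_A$. It also preserves $\mathcal R_A$, by Lemma~\ref{lem:inflate} and scaling. For small $t$ it sends any given compact subset of $\mathcal Z_A$ into $\mathcal R_A$. This gives the required homotopy.

\smallskip
\emph{The inclusion $\mathcal Z_A\subset\mathcal F_A$.}
Let $f_\lambda\in\mathcal F_A$ for $\lambda\in\Lambda=B^k$, with $m(f_\lambda)=0$ on $\Lambda_0=\partial B^k$. As $\mathcal F_A$ is open and $m$ is linear, we may assume that the family is smooth. Put $n=k+3$. We first arrange that $L_{f_\lambda}(\PP_n)=\R^3$ on $\Lambda_0$.

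For a Morse function $f$, the functions $f^{j-1}u_i$ with $1\le j\le n$ and $1\le i\le3$ are linearly independent. Indeed, a linear relation has the form $\langle q(f(u)),u\rangle\equiv0$ for a polynomial map $q:\R\to\R^3$. For $t$ slightly below $\max f$, the level set $f^{-1}(t)$ contains a small closed curve, which lies on no great circle. So $q(t)=0$ for all such $t$, and $q=0$.

It follows that the derivative of $w\mapsto\bigl(m((f_\lambda+w)^j)\bigr)_{j=1}^n$ at $w=0$ is onto. By compactness there is a finite-dimensional space $W$ of smooth functions with $m(w)=0$ such that
\[
w\mapsto\bigl(m((f_\lambda+w)^j)\bigr)_{j=2}^n
\]
is a submersion from a neighborhood of $0$ in $W$ to the $3\times(n-1)$ matrices, for every $\lambda\in\Lambda_0$. The matrices of rank less than $3$ form a finite union of submanifolds of codimension at least $n-3=k>\dim\Lambda_0$. By parametric transversality, for almost every small $w\in W$ the rank is $3$ for all $\lambda\in\Lambda_0$. Replacing $f_\lambda$ by $f_\lambda+w$ changes the given map only by a homotopy of pairs.

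Proposition~\ref{prop:balance} now gives $F_\lambda\in\mathcal Z_A$ with $F_\lambda\circ\chi_\lambda=\psi_\lambda\circ f_\lambda$. We deform the systems $(f_\lambda,\bar g)$ in three stages.
\begin{enumerate}
\item[(1)] Interpolate linearly from $f_\lambda$ to $\psi_\lambda\circ f_\lambda$.
\item[(2)] Interpolate linearly between the dual metrics of $\bar g$ and $\chi_\lambda^*\bar g$. By \eqref{eq:equiv}, in this stage and the previous one the field changes only by a positive factor. We arrive at $\chi_\lambda^*(F_\lambda,\bar g)$.
\item[(3)] By Smale \cite{Smale59}, $SO(3)$ is a strong deformation retract of the group of orientation-preserving diffeomorphisms of $\S^2$. Use this to deform $\chi_\lambda$ to a rotation $R_\lambda$. We arrive at $(F_\lambda\circ R_\lambda,\bar g)$.
\end{enumerate}
All these systems are in $A$, and nothing moves for $\lambda\in\Lambda_0$. The map
\begin{equation}\label{eq:retract}
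(f,g)\mapsto f\circ w_g^{-1}
\end{equation}
is continuous by (U2), takes systems in $A$ to $\mathcal F_A$, and sends $(f,\bar g)$ to $f$. It turns our deformation into a homotopy in $\mathcal F_A$, fixed on $\Lambda_0$, from $f_\lambda$ to $F_\lambda\circ R_\lambda\in\mathcal Z_A$.

This proves the weak equivalence. By Lemmas~\ref{lem:stable} and~\ref{lem:systems} and the map \eqref{eq:retract}, the space $\mathcal F_A$ is path connected. Hence so is $\mathcal R_A$, which proves (i).

For (ii), let $h=1/r_K$ and consider the solids with radial functions $1/(h+c)$, $c\ge0$. They are convex, because adding $c$ to $h$ adds $c\bar g$ to $\nabla^2h+h\bar g$. They have all the symmetries of $K$, so their center of mass is $o$. Their gradients are positive multiples of $\nabla r_K$, and they are rounded as soon as $|\nabla h|\le(h+c)/\sqrt5$.

For (iii), the solids $K[1-t+t\,r_K^4]$, $0<t\le1$, have center of mass $o$ and radial functions in $\mathcal F_A$. For small $t$ they belong to $\mathcal R_A$, and we apply (i).
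\end{proof}

\section{Summary}\label{sec:summary}

Convexity and homogeneity place no restriction on how the equilibria of a solid and their connecting orbits can evolve. Every edge of the metagraph, every generic sequence of bifurcations, and every smooth compact family with null critical sets occurs among smooth, strictly convex bodies close to a ball. If abrasion prefers some transitions to others, the reason must lie in the abrasion process or in the distance of real pebbles from a ball.

On the connectedness of classes our answer is not complete. A tertiary class is disconnected whenever its graph differs from its mirror image. Apart from this, the rounded bodies in a class are connected, and they have the same homotopy groups as the corresponding space of functions. Spaces of functions and flows of this kind are studied in \cite{Kud}. The following statement remains open.

\begin{conj}
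The bodies in each oriented class form a connected set.
\end{conj}

By Theorem~\ref{thm:conn}, it is equivalent to the statement that every generic body can be deformed within its class to a rounded one. The deformation of Lemma~\ref{lem:inflate} does not do this in general. By \eqref{eq:inflate}, it destroys convexity at once if the boundary is flat at a point where $|\nabla r_K|>r_K/\sqrt5$.

\end{document}
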